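\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ecal}{\mathcal E}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}

\begin{document}
\title{Random Riesz energies via a Jensen formula for pairs of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Feng--Zelditch asymptotics for the expected Riesz energies of zeros of Gaussian holomorphic sections, in every dimension and codimension and with a smaller remainder. The scaling theory of zero correlations is replaced by an exact Jensen-type formula for pairs of zeros, proved by integration by parts.
\end{abstract}
\maketitle

\section{Introduction}

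How evenly a finite set $Z$ is spread over a compact Riemannian manifold can be measured by its Riesz energy
\[
\ecal_s(Z)=\sum_{z,w\in Z,\ z\ne w}G_s(z,w),\qquad
G_s=\begin{cases} r_g^{-s},& s>0,\\ -\log r_g,& s=0,\end{cases}
\]
where $r_g$ denotes geodesic distance. Minimizers are rarely known (see \cite{BHS}), so one often turns to random configurations. This article concerns the common zeros of Gaussian holomorphic sections on a K\"ahler manifold. Their expected energies were found by Feng and Zelditch \cite{FZ}, and our purpose is to give a simpler proof of their theorem.

\subsection{Expected energies of random zeros}

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a connected compact complex manifold $M$ of dimension $m$, with K\"ahler form $\omega=\frac i2\Theta_h$. Put
\[
d\tilde V=(\omega/\pi)^m,\qquad V=\int_Md\tilde V .
\]
The normalization in \cite{FZ} is $V=1$. Let $\{S_j\}$ be an $L^2$-orthonormal basis of $H^0(M,L^N)$. A random section is $f=\sum c_jS_j$, where the $c_j$ are independent standard complex Gaussians. We write $Z_k$ for the common zero set of $k$ independent random sections $f_1,\dots,f_k$, and $E$ for expectation. Throughout, $N$ is large; in particular $L^N$ is very ample. By Bertini's theorem $Z_k$ is almost surely a submanifold of codimension $k$, and $Z_m$ consists of $VN^m$ points.

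For $m=1$, expected energies were computed by Zhong \cite{Zh}. On $\CP^1$ there are exact formulas, due to Armentano--Beltr\'an--Shub \cite{ABS} and de la Torre--Marzo \cite{TM}; the latter authors also count the pairs of zeros within a given distance. For recent work on close pairs on Riemann surfaces, see \cite{FY}.

In higher dimensions the only proof we know is that of \cite{FZ}. It rests on three substantial results about correlations of zeros:
\begin{itemize}
\item the formula for the pair correlation current in \cite{SZ2}, which involves products of currents that are singular on the diagonal;
\item the universal scaling limit of \cite{BSZ2}, obtained from the Kac--Rice formula, whose remainder is needed all the way to the diagonal;
\item the evaluation of this limit and of its short distance behavior in \cite{BSZ3}.
\end{itemize}
Our proof uses none of them. It needs only the standard Bergman kernel estimates, the Poincar\'e--Lelong formula, and the volume bound for tubes around an algebraic variety.

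\subsection{Main results in the discrete case}

The coefficients involve the following function from \cite{BSZ3}, where $v=e^{-r^2}$:
\begin{equation}\label{kappa}
\begin{split}
\kappa_{mm}(r)={}&\frac{m(1-v^{m+1})(1-v)+(2m+2)\,r^2(v^{m+1}-v)}{m(1-v)^{m+2}}\\
&+\frac{r^4\left[v^{m+1}+v^m+((m+1)v+1)\frac{v^m-v}{v-1}\right]}{m(1-v)^{m+2}} .
\end{split}
\end{equation}
We take \eqref{kappa} as a definition. The function will emerge from the proof.

\begin{thm}\label{dis}
Let $\ep>0$. If $0<s<\min\{2m,4\}$ and $p=[m-\frac s2]+1$, then
\[
E\,\ecal_s(Z_m)=a_1(h,s)N^{2m}+\sum_{j=2}^{p}a_j(h,s)N^{2m-j}
+Vc_m(s)N^{m+\frac s2}+O(N^{m+\frac s2-1+\ep}).
\]
For the logarithmic energy,
\[
E\,\ecal_0(Z_m)=a_1(h,0)N^{2m}+\sum_{j=2}^{m}a_j(h,0)N^{2m-j}
-VN^m\big(\log\sqrt N+c_m\big)+O(N^{m-1+\ep}).
\]
Here the $a_j(h,s)$ are the curvature integrals defined by \eqref{mean}, and
\[
c_m(s)=2m\int_0^\infty[\kappa_{mm}(r)-1]\,r^{2m-1-s}dr,\qquad
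c_m=2m\int_0^\infty[\kappa_{mm}(r)-1]\,r^{2m-1}\log r\,dr .
\]
\end{thm}

This is \cite[Theorem 1]{FZ}, with the same coefficients and with remainders smaller by almost a factor $\sqrt N$. It also contains a small correction. In the arXiv version of \cite{FZ} the first sum stops at $p-1$ and the remainder is $O(N^{m+\frac{s-1}2}(\log N)^{m-\frac s2})$. That remainder absorbs the term $j=p$ when $s\in[1,2]\cup[3,4)$. For the other values of $s$ the term has to be kept; see Remark \ref{needed}.

The new ingredient is an identity that holds for each $N$. In local holomorphic frames let $B(z,w)=\sum S_j(z)\overline{S_j(w)}$, and set
\[
P(z,w)=\frac{|B(z,w)|^2}{B(z,z)B(w,w)},\qquad D=-\log P\in[0,\infty].
\]
These functions do not depend on the frames. The function $D$ is Calabi's diastasis \cite{Cal} for the Kodaira embedding, and it vanishes exactly on the diagonal $\Delta$. Let $\partial_1,\dbar_1$ act on $z$ and $\partial_2,\dbar_2$ on $w$. On $\{D<\infty\}$ put
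\[
\al_{ab}=\frac i{2\pi}\partial_a\dbar_bD\qquad(a,b=1,2).
\]
Thus $\al_{11}=\al(z)$ and $\al_{22}=\al(w)$, where $\al=\frac i{2\pi}\partial\dbar\log B(z,z)$ is a K\"ahler form on $M$. We omit the wedge sign in products with forms of even degree.

\begin{prop}[Jensen formula for pairs]\label{jensen}
Let $1\le k\le m$ and $W=\omega(z)\omega(w)/\pi^2$. For every $x>0$,
\[
E\int_{Z_k\times Z_k}(x-D)_+\,W^{m-k}=\int_{M\times M}(x-D)_+\,\Omega_x^k\,W^{m-k},
\qquad
\Omega_x=\frac{\al_{11}\al_{22}-e^{-x}\al_{12}\al_{21}}{1-e^{-x}} .
\]
\end{prop}

For $k=m$ the left side is $E\sum_{z,w\in Z_m}(x-D(z,w))_+$, including the terms $z=w$. The name refers to the kernel $(x-D)_+=\log^+(e^xP)$. The advantage of the formula is that $\Omega_x$ is \emph{smooth across the diagonal}, since its denominator is a constant. We may therefore insert the approximation $D\approx Nr_g^2$ directly. Theorem \ref{dis} follows by writing the Riesz kernel as a superposition of the kernels $(x-D)_+$.

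We have not seen Proposition \ref{jensen} in the literature, but several ideas around it are borrowed. The dilogarithm formula of Lemma \ref{one} is the bipotential of \cite{BSZ1,ST,SZ2}. Averaging over one section at a time is how the expected zero current is computed in \cite{SZ2}. The subtraction of the mean field energy and the cut at distance $b\sqrt{\log N/N}$ follow \cite{Zh,FZ}. The tube around the discriminant in Lemma \ref{close} is a standard device for condition numbers \cite{De}. For $m=1$, the expression \eqref{J2} of $\kappa_{mm}$ as a second derivative is known; see \cite{FH}.

\subsection{The higher codimension case}

For $k<m$, the energy $\ecal_s(Z_k)$ is the integral of $G_s$ over $Z_k\times Z_k$, each factor carrying the volume form $\omega^{m-k}/(m-k)!$. Define $J_k$ and $\kappa_{km}$ by
\[
J_k(x)=\frac{x^{m+1}}{(m+1)(1-e^{-x})^k}\sum_{j=0}^k\frac{\binom kj}{\binom mj}e^{-jx},
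\qquad J_k''(x)=mx^{m-1}\kappa_{km}(\sqrt x).
\]
The same proof gives the following form of \cite[Theorem 2]{FZ}.

\begin{thm}\label{con}
Let $1\le k<m$, $0\le s<2(m-k)$, $p=[m-\frac s2]+1$ and $\ep>0$. Then
\begin{align*}
\Big(\frac{(m-k)!}{\pi^{m-k}}\Big)^2E\,\ecal_s(Z_k)={}&a_1(h,s)N^{2k}+\sum_{j=2}^pa_j^{(k)}(h,s)N^{2k-j}\\
&+Vd_m(k,s)N^{2k-m+\frac s2}+O(N^{2k-m+\frac s2-1+\ep}).
\end{align*}
Here $a_j^{(k)}$ is defined by \eqref{mean}, and $d_m(k,s)=2m\int_0^\infty[\kappa_{km}(r)-1]\,r^{-s}\,r^{2m-1}dr$, with $r^{-s}$ replaced by $-\log r$ when $s=0$.
\end{thm}

\section{Background}

An estimate containing $\ep$ is asserted for every $\ep>0$, so powers of $\log N$ may be absorbed in $N^\ep$. We put $\ell=\sqrt{\log N/N}$. A family of smooth functions is called \emph{negligible} if the functions and their derivatives of each fixed order are uniformly $O(N^{-1+\ep})$. The letter $\delta$ stands for a negligible function, which may change at each occurrence.

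\subsection{The Bergman kernel}

We use three standard estimates.

\smallskip
(B1) \emph{On the diagonal} \cite{Cat,Ze,Lu}. There is a complete expansion in $C^\infty(M)$,
\[
\Pi_N(z):=\sum_j\|S_j(z)\|^2_{h^N}\sim (N/\pi)^m\big(1+S(z)N^{-1}+\cdots\big).
\]
Its coefficients are curvature invariants, and $S$ is the suitably normalized scalar curvature.

\smallskip
(B2) \emph{Away from the diagonal} \cite[Proposition 2.6]{SZ2}. For each $q$ there is a $b$ such that $P$ and its derivatives of order at most four are $O(N^{-q})$ on $\{r_g\ge b\ell\}$.

\smallskip
(B3) \emph{Near the diagonal.} For each $b$, in holomorphic normal coordinates and uniformly in their center,
\[
D\big(u_1/\sqrt N,\,u_2/\sqrt N\big)=|u_1-u_2|^2+\delta(u_1,u_2),\qquad |u_1|,|u_2|\le b\sqrt{\log N}.
\]
This is the logarithm of the expansion in \cite[Theorem 3.1]{SZ1}, with the remainder bounds of \cite[\S2.2]{SZ2}. The term of order $N^{-1/2}$ vanishes by \cite[Lemma 2.5]{LS}.

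\smallskip
Center the coordinates at $z$ and write $w=y\theta/\sqrt N$ with $y\ge0$ and $|\theta|=1$. Since $D-y^2$ is negligible and vanishes to second order at $y=0$, Taylor's formula with integral remainder gives, for each $b$,
\begin{equation}\label{Dr}
D=y^2(1+\delta(y,\theta))=Nr_g^2\big(1+O(N^{-1+\ep})\big)\qquad\text{on }\{r_g\le b\ell\}.
\end{equation}

Next, $\al=\frac N\pi\omega+\frac i{2\pi}\partial\dbar\log\Pi_N$. With $\Delta_\omega=-g^{j\bar l}\partial_j\partial_{\bar l}$, (B1) gives a complete expansion
\[
\al^k(\omega/\pi)^{m-k}\sim N^k\big(1-\tfrac km(\Delta_\omega S)N^{-2}+\cdots\big)\,d\tilde V .
\]
As $G_s$ is integrable for $0\le s<2m$, we may multiply two copies and integrate:
\begin{equation}\label{mean}
\int_{M\times M}G_s\,(\al_{11}\al_{22})^kW^{m-k}\sim a_1(h,s)N^{2k}+\sum_{j\ge2}a_j^{(k)}(h,s)N^{2k-j}.
\end{equation}
We write $a_j=a_j^{(m)}$, which is the definition used in \cite{FZ}. In particular $a_2^{(k)}=\frac kma_2$, and
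\[
a_1=\iint G_s\,d\tilde V(z)\,d\tilde V(w),\qquad a_2=-2\iint G_s\,\Delta_\omega S(z)\,d\tilde V(z)\,d\tilde V(w).
\]

\subsection{Zeros of random sections}

Let $\Box=(\frac i{2\pi})^2\partial_1\dbar_1\partial_2\dbar_2$ and $\Li(P)=\sum_{n\ge1}P^n/n^2$.

\begin{lem}\label{one}
Let $Y\subset M$ be a compact complex submanifold of pure positive dimension, let $f$ be a random section, and let $Y_f=Y\cap\{f=0\}$. For every smooth form $\Phi$ of degree $4\dim Y-4$ on $Y\times Y$,
\begin{equation}\label{PL}
E\int_{Y_f\times Y_f}\Phi=\int_{Y\times Y}\big(\al_{11}\al_{22}\,\Phi+\Li(P)\,\Box\Phi\big).
\end{equation}
\end{lem}

\begin{proof}
For each $z$, the variable $X_z=|f(z)|^2/B(z,z)$ is exponential with mean one. Let $\xi(z)=\log X_z-E\log X_z$. The Poincar\'e--Lelong formula on $Y$ reads $[Y_f]=\al+\frac i{2\pi}\partial\dbar\xi$. Apply it in both variables and take expectations. The terms linear in $\xi$ drop out, so it remains to see that $E\,\xi(z)\xi(w)=\Li(P)$. We have
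\[
\log X=\int_0^\infty(e^{-a}-e^{-aX})\frac{da}a,\qquad
Ee^{-aX_z-bX_w}=\frac1{(1+a)(1+b)-abP}.
\]
Expanding in powers of $P$, we get
\[
E\,\xi(z)\xi(w)=\sum_{n\ge1}P^n\Big(\int_0^\infty\frac{a^{n-1}\,da}{(1+a)^{n+1}}\Big)^2=\Li(P).\qedhere
\]
\end{proof}

To treat $Z_k$ we average over $f_k,f_{k-1},\dots,f_1$ in turn, taking $Y=Z_{k-1},\dots,Z_1,M$. Fubini's theorem applies because the volume of each $Z_j$ is almost surely constant.

\subsection{The function $\kappa_{mm}$}

Let $v=e^{-x}$ and
\begin{equation}\label{J}
J(x)=\frac{x^{m+1}}{m+1}\,\frac{1+v+\dots+v^m}{(1-v)^m}
=\frac{2\sinh\frac{(m+1)x}2}{m+1}\Big(\frac{x/2}{\sinh(x/2)}\Big)^{m+1}.
\end{equation}
The second expression shows that $J$ is smooth and odd, with $J(x)=x+O(x^3)$. If we write $J=x^{m+1}F$, then
\[
F'=\frac{v^{m+1}-v}{(1-v)^{m+2}},\qquad
F''=\frac{v+(m+1)v^2-(m+1)v^{m+1}-v^{m+2}}{(1-v)^{m+3}} .
\]
The last numerator is $1-v$ times the square bracket in \eqref{kappa}. Hence Leibniz's rule gives
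\begin{equation}\label{J2}
J''(x)=mx^{m-1}\kappa_{mm}(\sqrt x).
\end{equation}

\section{Proof of Theorem \ref{dis}}\label{main}

In this section we assume Proposition \ref{jensen}, which is proved in \S\ref{pj}. Consider the two measures on $M\times M\setminus\Delta$ given by
\[
K(U)=E\,\#\big(U\cap(Z_m\times Z_m)\big),\qquad K^0=(\al_{11}\al_{22})^m .
\]
Then $E\,\ecal_s(Z_m)=\int G_s\,dK$. By \eqref{mean}, $\int G_s\,dK^0$ supplies the terms $a_j$ of the theorem, with an error $O(N^{m+\frac s2-1})$. So we have to evaluate $\int G_s\,d(K-K^0)$.

\subsection{Counting pairs of zeros}

We begin with distant pairs.

\begin{lem}\label{far}
There is a $b\ge1$ such that on $\{r_g\ge b\ell\}$ we have $D\ge1$ and $K-K^0$ has total variation $O(N^{-m})$.
\end{lem}

\begin{proof}
If $\Phi$ is supported off $\Delta$, we may move $\Box$ onto the smooth function $\Li(P)$ in \eqref{PL}. Doing so $m$ times gives $K=(\al_{11}\al_{22}+\Box\Li(P))^m$ off $\Delta$. Now use $\al=O(N)$ and (B2) with $q=3m$.
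\end{proof}

For very close pairs, a bound with no uniformity in $N$ will be enough.

\begin{lem}\label{close}
For fixed $N$, we have $K\{r_g\le t\}=O(t^4)$ as $t\to0$.
\end{lem}

\begin{proof}
The number of zeros is constant, so it suffices to bound the probability that two of them lie within distance $t$. The zeros depend only on the direction of $f=(f_1,\dots,f_m)$, so we may take $f$ uniformly distributed in the unit ball of $H^0(M,L^N)^m$. Let $\mathcal D$ be the set of systems having a zero at which the differential is singular. It is a complex algebraic variety, and is a proper subset by Bertini's theorem.

Work in a fixed finite cover of $M$ by small trivializing coordinate balls. Suppose $f(c+a)=f(c-a)=0$ with $0<|a|=O(t)$. Adding and subtracting the Taylor expansions at $c$ gives $f(c)=O(|a|^2)$ and $df(c)a=O(|a|^3)$. Thus the $1$-jet at $c$ with value $f(c)$ and differential $\zeta\mapsto\langle\zeta,a\rangle|a|^{-2}df(c)a$ has size $O(t^2)$. By very ampleness and compactness, it is the jet of a system $\tilde f$ of norm $O(t^2)$. Then $f-\tilde f$ vanishes at $c$ and its differential there kills $a$. Hence $f$ lies within $O(t^2)$ of $\mathcal D$.

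In a fixed ball, the $\eta$-neighborhood of a real algebraic variety of codimension at least two has volume $O(\eta^2)$ \cite{W}. The lemma follows.
\end{proof}

We now evaluate the Jensen formula.

\begin{lem}\label{near}
Fix $A>0$. Uniformly for $0<x\le A\log N$,
\begin{align}
\int(x-D)_+\,dK^0&=VN^m\frac{x^{m+1}}{m+1}+O(N^{m-1+\ep}x^{m+1}),\label{n0}\\
\int(x-D)_+\,dK&=VN^m\big(J(x)-x\big)+O(N^{m-1+\ep}x^3).\label{n1}
\end{align}
\end{lem}

\begin{proof}
By the binomial theorem,
\[
\Omega_x^m=(1-e^{-x})^{-m}\sum_{j=0}^me^{-jx}\,\Xi_j,\qquad
\Xi_j=\binom mj(\al_{11}\al_{22})^{m-j}(-\al_{12}\al_{21})^j .
\]
In the flat model $D=|u_1-u_2|^2$ all the $\Xi_j$ are equal. Indeed, for a single coordinate $-\al_{12}\al_{21}=\al_{11}\al_{22}$. With $m$ coordinates, a nonzero monomial in $\Xi_j$ takes the same $j$ coordinates from $\al_{12}^j$ and $\al_{21}^j$, and the others from $\al_{11}^{m-j}$ and $\al_{22}^{m-j}$. The total coefficient is $\binom mj^2j!^2(m-j)!^2=m!^2$ for every $j$.

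Fix $z$ and write $w=y\theta/\sqrt N$ as in \eqref{Dr}. By (B2), the set $\{D\le A\log N\}$ lies in a ball $y<b\sqrt{\log N}$, where we may take $b^2>A$. On this ball, (B3) and the flat computation give
\[
\Xi_j=N^m(1+\delta)\,d\tilde V(z)\,d(y^{2m})\,d\theta ,
\]
where $d\theta$ is the uniform probability measure on the sphere. By \eqref{Dr}, we can use $\rho=\sqrt D=y(1+\delta)$ as the radial coordinate. Its inverse has the form $y=\rho(1+\delta)$, so the same formula holds with $\rho$ in place of $y$. Integrate out $\theta$ and $z$, and put $x=t^2$ and $\rho=t\lambda$. This gives
\begin{equation}\label{Xi}
\begin{split}
\int(t^2-D)_+\,\Xi_j&=VN^mt^{2m+2}\int_0^1(1-\lambda^2)\big(1+\delta(t\lambda)\big)\,d(\lambda^{2m})\\
&=VN^m\frac{t^{2m+2}}{m+1}\big(1+\delta(t)\big).
\end{split}
\end{equation}
The case $j=0$ is \eqref{n0}.

The diagonal terms contribute $VN^mx$ to the left side of Proposition \ref{jensen}. The functions $t^{2m+2}e^{-jt^2}(1-e^{-t^2})^{-m}$ are smooth, and their derivatives grow at most polynomially. Therefore Proposition \ref{jensen}, \eqref{Xi} and \eqref{J} give
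\[
R(t):=\int(t^2-D)_+\,dK-VN^m\big(J(t^2)-t^2\big)=N^m\delta(t),\qquad 0\le t\le\sqrt{A\log N}.
\]
For fixed $N$, both terms of $R$ are $O(t^6)$ as $t\to0$: the first by Lemma \ref{close} and \eqref{Dr}, the second because $J(x)=x+O(x^3)$. So $R$ and its first five derivatives vanish at $0$. Taylor's theorem now yields the uniform bound $|R(t)|\le t^6\sup|R^{(6)}|=O(N^{m-1+\ep}t^6)$, which is \eqref{n1}.
\end{proof}

\subsection{From pairs to energies}\label{end}

Let $n=\min\{m,2\}$, so that $0\le s/2<n$, and put
\[
T(x)=J(x)-x-\frac{x^{m+1}}{m+1}.
\]
Then $T=O(x^{n+1})$ at $0$, while $T'+1$ and $T''$ are $O(x^{m+1}e^{-x})$ at infinity. By Lemma \ref{near}, for $x\le A\log N$,
\begin{equation}\label{two}
\begin{split}
\int(x-D)_+\,d(K-K^0)&=VN^mT(x)+O(N^{m-1+\ep}x^{n+1}),\\
\int(x-D)_+\,d(K+K^0)&=O(N^{m+\ep}x^{n+1}).
\end{split}
\end{equation}

Write $G_s=\gamma(Nr_g^2)$, where $\gamma(x)=(N/x)^{s/2}$ if $s>0$ and $\gamma(x)=\frac12\log(N/x)$ if $s=0$. Take $b$ from Lemma \ref{far} and let $X=2b^2\log N$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\psi(x)=\gamma(x)\chi(x/X)$. For $D>0$ we have
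\[
\psi(D)=\int_0^{2X}\psi''(x)\,(x-D)_+\,dx,\qquad \psi''(x)=O(N^{\frac s2+\ep}x^{-\frac s2-2}).
\]
Since $s/2<n$, we can integrate the two estimates \eqref{two} against $\psi''$ and $|\psi''|$ respectively:
\begin{align}
\int\psi(D)\,d(K-K^0)&=VN^m\int_0^\infty\psi''T\,dx+O(N^{m+\frac s2-1+\ep}),\label{sgn}\\
\int|\psi(D)|\,d(K+K^0)&=O(N^{m+\frac s2+\ep}).\label{abs}
\end{align}

On $\{r_g<b\ell\}$, \eqref{Dr} gives $D\le X$ and $G_s=\psi(D)(1+O(N^{-1+\ep}))$; for $s=0$ we use here that $\psi(D)\ge1$. On $\{r_g\ge b\ell\}$, both $G_s$ and $\psi(D)$ are $O(N^{\frac s2+\ep})$. By \eqref{abs} on the first set and Lemma \ref{far} on the second, we may replace $\psi(D)$ by $G_s$ in \eqref{sgn}.

On the right side of \eqref{sgn}, integrate by parts twice. The boundary terms vanish because $s/2<n$. Removing the cutoff $\chi$ then costs less than the remainder, since $e^{-X}\le N^{-2}$. Thus
\begin{equation}\label{final}
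\int G_s\,d(K-K^0)=VN^m\int_0^\infty\gamma\,T''\,dx+O(N^{m+\frac s2-1+\ep}).
\end{equation}
By \eqref{J2}, the substitution $x=r^2$ gives $T''dx=2m[\kappa_{mm}(r)-1]r^{2m-1}dr$. Also $\int_0^\infty T''dx=T'(\infty)-T'(0)=-1$. So the last integral in \eqref{final} equals $c_m(s)N^{s/2}$ for $s>0$, and $-\log\sqrt N-c_m$ for $s=0$. This proves Theorem \ref{dis}.\qed

\begin{rem}\label{needed}
The term $j=p$ cannot in general be dropped, even with the remainder of \cite{FZ}. Take $\mathcal O(1)\to\CP^2$ with a metric for which $S$ is not constant, and $0<s<1$, so that $p=2$. Small geodesic spheres about $z$ have volume $Cr^3(1-C'S(z)r^2+O(r^3))$ with $C,C'>0$. Since $\int\Delta_\omega S=0$ and $\int S\Delta_\omega S>0$, the function $a_2(h,s)$ continues analytically to $0<s<6$ and is unbounded as $s\to6$. Its zeros are therefore isolated. Away from them, $a_2N^2$ is of larger order than $N^{2+\frac{s-1}2}(\log N)^{2-\frac s2}$.
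\end{rem}

\section{Proof of Proposition \ref{jensen}}\label{pj}

Call a form on $\{D<\infty\}$ \emph{separately closed} if each of $\partial_1,\dbar_1,\partial_2,\dbar_2$ annihilates it. Locally,
\[
D=\log B(z,z)+\log B(w,w)-\log B(z,w)-\log B(w,z),
\]
and $B$ is holomorphic in its first argument and antiholomorphic in its second. Hence $\partial_1\partial_2D=\dbar_1\dbar_2D=0$. It follows that the $\al_{ab}$, and therefore $\Omega_x$, are separately closed, and that
\begin{equation}\label{box}
\Box1=\Box D=0,\qquad \Box(D^2/2)=\al_{11}\al_{22}-\al_{12}\al_{21}=:\Lambda .
\end{equation}

We claim that for $Y$ and $f$ as in Lemma \ref{one}, and any smooth separately closed form $\Theta$ of degree $4\dim Y-4$,
\begin{equation}\label{step}
E\int_{Y_f\times Y_f}(x-D)_+\,\Theta=\int_{Y\times Y}(x-D)_+\,\Omega_x\,\Theta .
\end{equation}
Since $\Omega_x\Theta$ is again separately closed, the proposition follows by applying \eqref{step} $k$ times, starting from $\Theta=W^{m-k}$.

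Write $\Li(P)=Q(D)$, where $Q(t)=\sum_{n\ge1}e^{-nt}/n^2$. Then $Q''(x)=1/(e^x-1)$, so that
\begin{equation}\label{Om}
\Omega_x=\al_{11}\al_{22}+Q''(x)\Lambda .
\end{equation}
The reason for \eqref{step} is that, by \eqref{box}, $\Box(x-D)_+$ is supported on the level set $D=x$. This allows us to replace $Q$ in \eqref{PL} by its quadratic Taylor polynomial $Q_x$ at $x$.

To make this precise, let $\varphi$ be the convolution of $t\mapsto(x-t)_+$ with a standard even mollifier of radius $\eta<x/2$. Then $\varphi(t)=(x-t)_+$ for $|t-x|\ge\eta$, and as $\eta\to0$ the derivatives of $\varphi$ of orders one to four are $O(\eta^{-3})$. The form $\Phi=\varphi(D)\Theta$ is smooth, has compact support in $\{D<\infty\}$, and satisfies $\Box\Phi=\Box(\varphi(D))\,\Theta$. Integration by parts and \eqref{box} give
\[
\int_{Y\times Y}Q_x(D)\,\Box\Phi=Q''(x)\int_{Y\times Y}\Lambda\,\Phi .
\]
Therefore \eqref{PL} and \eqref{Om} yield
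\[
E\int_{Y_f\times Y_f}\Phi=\int_{Y\times Y}\Omega_x\,\Phi+\int_{Y\times Y}(Q-Q_x)(D)\;\Box(\varphi(D))\,\Theta .
\]
By \eqref{box}, the last integrand vanishes outside $\{|D-x|\le\eta\}$. On that set it is $O(\eta^3)\,O(\eta^{-3})=O(1)$. As $\eta\to0$, the volume of that set in $Y\times Y$ tends to the volume of $\{D=x\}$. This is zero, because $D$ is real analytic where it is finite and, being strictly plurisubharmonic in $z$, is nowhere locally constant. Since $\varphi(D)\to(x-D)_+$ uniformly, \eqref{step} follows.\qed

\medskip
\noindent\emph{Example.} A section of $\mathcal O(1)\to\CP^1$ has one zero, so the left side of Proposition \ref{jensen} equals $x$. Here $-\al_{12}\al_{21}=P^{-2}\al_{11}\al_{22}$, and $P$ is uniformly distributed on $[0,1]$ under $\al_{11}\al_{22}$. With $v=e^{-x}$, the right side is $\frac1{1-v}\int_v^1\log(P/v)(1+vP^{-2})\,dP$, which is also $x$.

\section{Proof of Theorem \ref{con}}

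Let $K$ now be the expectation of the measure $W^{m-k}|_{Z_k\times Z_k}$, and let $K^0=(\al_{11}\al_{22})^kW^{m-k}$. Neither has mass on $\Delta$. The left side of the theorem is $\int G_s\,dK$, and $\int G_s\,dK^0$ is given by \eqref{mean}. Lemma \ref{far} holds with the same proof, since $K=(\al_{11}\al_{22}+\Box\Li(P))^kW^{m-k}$ off $\Delta$.

In the rescaled coordinates of (B3), the forms $N^2W$ and $\al_{11}\al_{22}$ differ negligibly. So for $j\le k$, \eqref{Xi} remains true when $m-k$ of the factors $\al_{11}\al_{22}$ in $\Xi_j$ are replaced by $N^2W$. Expanding $\Omega_x^k$ in Proposition \ref{jensen}, we get, for $x\le A\log N$,
\begin{align*}
\int(x-D)_+\,dK&=VN^{2k-m}J_k(x)\big(1+O(N^{-1+\ep})\big),\\
\int(x-D)_+\,dK^0&=VN^{2k-m}\frac{x^{m+1}}{m+1}\big(1+O(N^{-1+\ep})\big).
\end{align*}
Since $J_k(x)=O(x^{m-k+1})$ at $0$, the estimates \eqref{two} hold with
\[
n=m-k,\qquad T(x)=J_k(x)-\frac{x^{m+1}}{m+1},
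\]
and with the factor $N^m$ replaced throughout by $N^{2k-m}$. Lemma \ref{close} is not needed. The argument of \S\ref{end} then gives \eqref{final} with the same replacements. This time $T''dx=2m[\kappa_{km}(r)-1]r^{2m-1}dr$ and $T'(0)=T'(\infty)=0$, so no $\log N$ term appears when $s=0$. Hence $\int_0^\infty\gamma\,T''dx=d_m(k,s)N^{s/2}$ in all cases.\qed

\end{document}
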